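\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Conjugacy classes of a permutation group]{An elementary bound for the number of conjugacy classes of a permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the bound $5^{(n-1)/3}$ of Garonzi and Mar\'oti for the number of conjugacy classes of a subgroup of $S_n$, $n \geq 4$. It uses neither the classification of finite simple groups nor a computer.
\end{abstract}

\maketitle

\section{Introduction}

Let $k(G)$ denote the number of conjugacy classes of a finite group $G$. Upper bounds for $k(G)$ in terms of the degree $n$ of a faithful permutation representation are a basic tool for estimating the class numbers of other groups, for instance of the wreath products arising in the non-coprime $k(GV)$ problem (see \cite{HMM}).

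Kov\'acs and Robinson \cite{KR} obtained the bound $5^{n-1}$. It was lowered to $2^{n-1}$ by Liebeck and Pyber \cite{LP}, then to $3^{(n-1)/2}$ for $n \geq 3$ by Mar\'oti \cite{Ma2}, and then by Garonzi and Mar\'oti \cite{GM} to the following.

\begin{thm}
\label{main}
If $n \geq 4$ and $G \leq S_n$, then $k(G) \leq 5^{(n-1)/3}$.
\end{thm}

Equality holds for $S_4$ and $D_8$ in degree $4$. The proof in \cite{GM} first bounds the class numbers of subgroups of primitive groups and then analyses the possible systems of blocks. It depends on the classification of finite simple groups, through \cite{LP} and \cite{Ma1}. It also depends on machine calculations with the primitive groups of degree below $1133$, the transitive groups of degree at most $23$, and a number of subgroup lattices. As far as we know, even the bound $2^{n-1}$ has so far required the classification. For example, the classification-free arguments of \cite{HMM} fall back on $5^{n-1}$.

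The purpose of this paper is to prove Theorem \ref{main} by counting orbits. We describe an element $g \in G$, up to conjugacy, by revealing one of its cycles point by point. At each step the next point matters only up to the pointwise stabilizer of the points already seen. The key observation is that there can be several choices only if orbits of the stabilizer have just split, and that this splitting lowers the inductive bound by enough to pay for the choices (Lemma \ref{path}). When the cycle closes, $g$ normalizes the stabilizer, and induction on the degree applies. For transitive $G$ this gives a bound in terms of the orbit lengths of a point stabilizer (Lemma \ref{transitive}), from which Theorem \ref{main} follows. Primitive groups need no separate treatment.

Lemma \ref{coset} goes back to Nagao \cite{Nagao}, and its use in reducing to transitive groups is standard (it is the first step in \cite{GM} as well). Describing a permutation by successive images along a chain of stabilizers is an idea of Sims \cite{Sims}, and choosing the points along cycles is familiar from backtrack searches for centralizers and conjugating elements (see \cite[Chapter 9]{Seress}). We are not aware of an earlier use of these ideas to bound $k(G)$.

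\section{Preliminaries}

All groups are finite and act on the right. The first lemma is well known (see \cite{Nagao}, \cite{gallagher}). We include the usual proof, which can also be found in \cite[Lemma 2.1]{Yan}.

\begin{lem}
\label{coset}
Let $L$ be a subgroup of a group $G$.
\begin{enumerate}
\item If $g \in G$ normalizes $L$, then the number of conjugacy classes of $G$ meeting $Lg$ is at most the number of $g$-invariant conjugacy classes of $L$. In particular it is at most $k(L)$.
\item If $L$ is normal in $G$, then $k(G) \leq k(L) \, k(G/L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ act on $Lg$ by conjugation. An element $x \in L$ commutes with exactly $|C_L(x)|$ elements of $Lg$ if its class in $L$ is $g$-invariant, and with none otherwise. By the orbit-counting lemma, the number of orbits equals the number of $g$-invariant classes. This gives (1). For (2), apply (1) to one coset from each conjugacy class of $G/L$.
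\end{proof}

Throughout the paper $c = 5^{1/3}$, so that $1.709 < c < 1.71$. We attach two weights to each positive integer $m$:
\[
\begin{array}{c|cccc}
m & 1 & 2 & 3 & \geq 4 \\ \hline
f(m) & 1 & 2 & 3 & c^{m-1} \\
b(m) & 1 & 1 & 4/3 & 10/7
\end{array}
\]
The number $f(m)$ is the bound we aim for in degree $m$, and $b(m)$ will be the extra factor allowed for an unfinished cycle whose last point lies in an orbit of length $m$. Note that $f(m) \geq c^{m-1}$ and $b(m) \geq 1$ for all $m$. For a partition $\lambda = (m_1, \ldots, m_r)$ put
$$F(\lambda) = f(m_1) \cdots f(m_r), \qquad B(\lambda) = b(m_1) + \cdots + b(m_r).$$
For the empty partition these values are $1$ and $0$ respectively.

\begin{lem}
\label{weights}
Let $\lambda$ be a partition of an integer $s \geq 0$. Then
\begin{enumerate}
\item $B(\lambda) F(\lambda) < 0.982 \, c^s$;
\item $(1 + B(\lambda)) F(\lambda) \leq b(s+1) f(s+1)$; and
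\item if $s \geq 1$, then $B(\lambda) F(\lambda) \leq 2 f(s)$ and $F(\lambda) \leq f(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequalities
$$e^{3/8} < 1.46 < c^2/2 < c, \qquad e^{1/2} < 5/3, \qquad e^{15/28} < 1.709 < c$$
show that $f(m) \leq c^m e^{-3b(m)/8}$ for $m \leq 2$, for $m = 3$ and for $m \geq 4$ respectively. Hence $F(\lambda) \leq c^s e^{-3B(\lambda)/8}$. The function $x e^{-3x/8}$ has maximum $8/(3e) = 0.9810\ldots$, attained at $x = 8/3$. Taking $x = B(\lambda)$ gives (1). Taking $x = 1 + B(\lambda)$ gives
$$(1 + B(\lambda)) F(\lambda) \leq \tfrac{8}{3} e^{-5/8} c^s = (1.4273\ldots) \, c^s < \tfrac{10}{7} c^s,$$
which is (2) for $s \geq 3$. For the remaining partitions $\emptyset$, $(1)$, $(1,1)$, $(2)$, statement (2) reads $1 \leq 1$, $2 \leq 2$, $3 \leq 4$, $4 \leq 4$.

The first inequality in (3) follows from (1), since $c^s \leq c f(s)$. It implies the second if $\lambda$ has at least two parts, because then $B(\lambda) \geq 2$. If $\lambda$ has one part, then $F(\lambda) = f(s)$.
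\end{proof}

Let $M \leq \mathrm{Sym}(\Omega)$ and let $\Gamma$ be an $M$-invariant subset of $\Omega$. We write $F(M,\Gamma)$ for the product of the numbers $f(|O|)$ over the orbits $O$ of $M$ on $\Gamma$, and we put $F(M) = F(M,\Omega)$. If $L \leq M$, then (3) of Lemma \ref{weights}, applied to each orbit of $M$ outside $\Gamma$, gives $F(L, \Omega \setminus \Gamma) \leq F(M, \Omega \setminus \Gamma)$. Equivalently,
\begin{equation}
\label{split}
\frac{F(L)}{F(M)} \leq \frac{F(L,\Gamma)}{F(M,\Gamma)}.
\end{equation}

\section{Pointwise stabilizers}

We are going to show, by induction on the degree, that $k(G) \leq F(G)$ for every permutation group $G$. In this section and the next, $G \leq \mathrm{Sym}(\Omega)$ has degree $n$, and the induction hypothesis appears as the following condition.
\begin{equation}
\label{hyp}
k(L) \leq F(L) \text{ for every subgroup $L$ of $G$ that fixes a point.} \tag{$*$}
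\end{equation}

For distinct points $\alpha_0, \ldots, \alpha_t$ of $\Omega$, where $t \geq 1$, let
$$X(\alpha_0, \ldots, \alpha_t) = \{ g \in G : \alpha_0^g = \alpha_1, \ \alpha_1^g = \alpha_2, \ \ldots, \ \alpha_{t-1}^g = \alpha_t \}.$$

\begin{lem}
\label{path}
Assume \eqref{hyp}. Let $K$ be the pointwise stabilizer of $\alpha_0, \ldots, \alpha_{t-1}$ in $G$, and let $s = |\alpha_t^K|$. Then $X = X(\alpha_0, \ldots, \alpha_t)$ meets at most $b(s) F(K)$ conjugacy classes of $G$.
\end{lem}

\begin{proof}
Since $t \leq n-1$, we may use downward induction on $t$ and assume the result for all longer sequences. We may also assume that $X$ contains an element $g$. Then $M = g^{-1} K g$ is the pointwise stabilizer of $\alpha_1, \ldots, \alpha_t$, and we have $X = Kg = gM$ and $F(M) = F(K)$. Let
$$L = K_{\alpha_t} = M_{\alpha_0}$$
be the pointwise stabilizer of all $t+1$ points. Consider the two $M$-orbits
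$$\Delta = \{ \alpha_t^x : x \in X \} = (\alpha_t^K)^g = (\alpha_t^g)^M \qquad \text{and} \qquad \Sigma = \alpha_0^M.$$
Both have length $s$. This is clear for $\Delta$, and $|\Sigma| = |M:L| = |K:L| = s$. The orbit $\Delta$ contains none of $\alpha_1, \ldots, \alpha_t$, since these are the images of $\alpha_0, \ldots, \alpha_{t-1}$ under every element of $X$.

Conjugation by $y \in L$ preserves $X$, and it turns an element sending $\alpha_t$ to $\beta$ into one sending $\alpha_t$ to $\beta^y$. So every class meeting $X$ meets one of the sets
$$X_\beta = \{ x \in X : \alpha_t^x = \beta \},$$
where $\beta$ runs over representatives of the $L$-orbits on $\Delta$. If $\beta \neq \alpha_0$, then $X_\beta = X(\alpha_0, \ldots, \alpha_t, \beta)$, and by induction this set meets at most $b(|\beta^L|) F(L)$ classes. If $\beta = \alpha_0$, then $X_\beta$ is a coset $Lx$, where $x$ permutes $\alpha_0, \ldots, \alpha_t$ and so normalizes $L$. This coset meets at most $k(L) \leq F(L)$ classes, by (1) of Lemma \ref{coset} and \eqref{hyp}.

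It remains to add up these contributions. Let $\mu$ be the partition of $s-1$ formed by the lengths of the $L$-orbits on $\Sigma \setminus \{ \alpha_0 \}$, so that $F(L,\Sigma) = F(\mu)$.

Case 1: $\Delta = \Sigma$. By \eqref{split} with $\Gamma = \Sigma$, and (2) of Lemma \ref{weights}, the number of classes meeting $X$ is at most
$$(1 + B(\mu)) F(L) \leq \frac{(1 + B(\mu)) F(\mu)}{f(s)} \, F(M) \leq b(s) F(K).$$

Case 2: $\Delta \cap \Sigma = \emptyset$. Let $\lambda$ be the partition of $s$ formed by the lengths of the $L$-orbits on $\Delta$. Now $\alpha_0 \notin \Delta$, so by \eqref{split} with $\Gamma = \Delta \cup \Sigma$ the number of classes meeting $X$ is at most
$$B(\lambda) F(L) \leq \frac{B(\lambda) F(\lambda) F(\mu)}{f(s)^2} \, F(K).$$
If $s = 1$, the fraction equals $1 = b(1)$. If $s \geq 2$, then $B(\mu) \geq 1$, so (2) of Lemma \ref{weights} gives $2 F(\mu) \leq b(s) f(s)$, while (3) gives $B(\lambda) F(\lambda) \leq 2 f(s)$. Thus the fraction is again at most $b(s)$.
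\end{proof}

\section{Transitive groups}

In a transitive group every non-identity element has a conjugate moving a prescribed point. Lemma \ref{path} with $t = 1$ therefore accounts for all classes but one.

\begin{lem}
\label{transitive}
Let $G$ be transitive and assume \eqref{hyp}. Let $\alpha \in \Omega$, and let $\lambda$ be the partition of $n-1$ formed by the lengths of the orbits of $G_\alpha$ on $\Omega \setminus \{ \alpha \}$. Then
\begin{enumerate}
\item for each of these orbits $\Gamma$, at most $b(|\Gamma|) F(\lambda)$ conjugacy classes of $G$ contain an element sending $\alpha$ into $\Gamma$; and
\item $k(G) \leq 1 + B(\lambda) F(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\beta \in \Gamma$. An element sending $\alpha$ into $\Gamma$ is conjugate under $G_\alpha$ to an element of $X(\alpha,\beta)$. Since $F(G_\alpha) = F(\lambda)$, statement (1) follows from Lemma \ref{path}. Summing over $\Gamma$ and adding the class of the identity, we obtain (2).
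\end{proof}

\section{Proof of Theorem \ref{main}}

Let $G \leq \mathrm{Sym}(\Omega)$ have degree $n \geq 1$. We prove that $k(G) \leq F(G)$. This suffices, because $F(G) \leq f(n)$ by (3) of Lemma \ref{weights}, and $f(n) = 5^{(n-1)/3}$ for $n \geq 4$. The claim is trivial for $n = 1$, so let $n \geq 2$ and assume it for all smaller degrees.

Suppose that $G$ has an orbit $\Gamma \neq \Omega$. The kernel $L$ of the action on $\Gamma$ is faithful on $\Omega \setminus \Gamma$. By (2) of Lemma \ref{coset} and induction,
$$k(G) \leq k(G/L) \, k(L) \leq f(|\Gamma|) F(L, \Omega \setminus \Gamma) \leq f(|\Gamma|) F(G, \Omega \setminus \Gamma) = F(G).$$

Now let $G$ be transitive, so that $F(G) = f(n)$. A subgroup fixing a point is faithful on the other $n-1$ points, and $f(1) = 1$, so \eqref{hyp} holds by induction. With $\alpha$ and $\lambda$ as in Lemma \ref{transitive}, that lemma and (1) of Lemma \ref{weights} give
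\begin{equation}
\label{final}
k(G) - 1 \leq B(\lambda) F(\lambda) < 0.982 \, c^{n-1}.
\end{equation}
If $n \geq 9$, then $0.018 \, c^{n-1} > 0.018 \cdot 73 > 1$, and so $k(G) < c^{n-1}$. If $n = 8$, then $42 < c^7 < 42.75$ and $0.982 \cdot 42.75 < 42$, so $k(G) \leq 42 < c^7$. If $n \in \{2,3,4,7\}$, then $k(G) - 1 < c^{n-1} \leq f(n)$ and $f(n)$ is an integer, so $k(G) \leq f(n)$. Only the degrees $5$ and $6$ are left.

The transitive groups of degree $5$ are $C_5$, $D_{10}$, $C_5 \rtimes C_4$, $A_5$ and $S_5$ (see \cite[Section 2.9]{DM}). They have $5$, $4$, $5$, $5$ and $7$ classes, and $f(5) > 8$.

Finally let $n = 6$. Since $f(6) > 14$, it is enough to show that $k(G) \leq 14$. The partitions of $5$ give the following values.
\[
\begin{array}{c|ccccccc}
\lambda & (5) & (4,1) & (3,2) & (3,1^2) & (2^2,1) & (2,1^3) & (1^5) \\ \hline
B(\lambda) F(\lambda) & 12.2\ldots & 85/7 & 14 & 10 & 12 & 8 & 5
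\end{array}
\]
By \eqref{final} we may assume that $\lambda = (3,2)$. Then each point stabilizer is a subgroup of $S_3 \times S_2$ of order divisible by $3$. It therefore has exactly one subgroup of order $3$, and this is generated by a $3$-cycle. The fixed point sets of these subgroups partition $\Omega$ into two blocks of size $3$. The block containing $\alpha$ is $\{ \alpha \} \cup \Gamma$, where $\Gamma$ is the $G_\alpha$-orbit of length $2$.

Let $N$ be the subgroup of index $2$ in $G$ preserving both blocks. Every non-identity class of $G$ inside $N$ contains an element moving $\alpha$, necessarily into $\Gamma$. By (1) of Lemma \ref{transitive}, $N$ contains at most $1 + b(2) F(\lambda) = 7$ classes of $G$. Let $g \in G \setminus N$. A $g$-invariant class of $N$ is a class of $G$, so by (1) of Lemma \ref{coset} the coset $Ng$ also contains at most $7$ classes of $G$. Hence $k(G) \leq 14$, and Theorem \ref{main} is proved. \qed

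\begin{thebibliography}{99}

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, New York, 1996.

\bibitem{gallagher} P. X. Gallagher, The number of conjugacy classes in a finite group, \emph{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem{GM} M. Garonzi and A. Mar\'oti, On the number of conjugacy classes of a permutation group, \emph{J. Combin. Theory Ser. A} \textbf{133} (2015), 251--260; arXiv:1407.5827.

\bibitem{HMM} N. N. Hung, A. Mar\'oti and J. Mart\'{\i}nez Madrid, Wreath products and the non-coprime $k(GV)$ problem, arXiv:2412.20208.

\bibitem{KR} L. G. Kov\'acs and G. R. Robinson, On the number of conjugacy classes of a finite group, \emph{J. Algebra} \textbf{160} (1993), 441--460.

\bibitem{LP} M. W. Liebeck and L. Pyber, Upper bounds for the number of conjugacy classes of a finite group, \emph{J. Algebra} \textbf{198} (1997), 538--562.

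\bibitem{Ma1} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} \textbf{258} (2002), 631--640.

\bibitem{Ma2} A. Mar\'oti, Bounding the number of conjugacy classes of a permutation group, \emph{J. Group Theory} \textbf{8} (2005), 273--289.

\bibitem{Nagao} H. Nagao, On a conjecture of Brauer for $p$-solvable groups, \emph{J. Math. Osaka City Univ.} \textbf{13} (1962), 35--38.

\bibitem{Seress} \'A. Seress, \emph{Permutation Group Algorithms}, Cambridge Tracts in Mathematics 152, Cambridge University Press, Cambridge, 2003.

\bibitem{Sims} C. C. Sims, Computational methods in the study of permutation groups, in: \emph{Computational Problems in Abstract Algebra}, Pergamon, Oxford, 1970, 169--183.

\bibitem{Yan} Q. Yan, An answer to Thompson's question on nilpotent injectors and conjugacy classes, arXiv:2612.03674.

\end{thebibliography}

\end{document}
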